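\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\un}{\mathbf u}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The communication cost of exact entanglement transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ and $y$ be the Schmidt sequences of two bipartite pure states, and let $G$ be the maximum of $H_\alpha(x)-H_\alpha(y)$ over the R\'enyi entropies of order $0\le\alpha\le\infty$. We determine how much classical communication is needed to transform the first state into the second with no error. For distinct sequences of the same Schmidt rank, the least number of messages attainable with a catalyst is $\lfloor 2^G\rfloor+1$ whenever a catalytic transformation exists. For many copies and no catalyst we find the optimal number of bits per copy for every convertible pair. It equals $G$ if no entanglement is discarded, and in general it is either $G$ or the value of a one-variable convex problem. In matrix terms, these results count the unitary conjugates of one positive matrix that must be averaged to obtain another.
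\end{abstract}
\maketitle

\section{Introduction}

Majorization entered the theory of entanglement with Nielsen's characterization (\cite{Ni}) of the transformations between bipartite pure states that can be performed by local operations and classical communication (LOCC). We begin by fixing notation.

A \emph{sequence} is a finite list of nonnegative numbers. We identify sequences that differ by a permutation or by zero entries. Unless we say otherwise, entries are indexed in nonincreasing order and followed by zeros. We write $|a|$ for the sum of $a$, $\rk a$ for the number of its nonzero entries, $a\oplus b$ for concatenation, $a\otimes b=\langle a_ib_j\rangle$, and $a^n$ for the $n$th tensor power. The uniform probability sequence of rank $k$ is $\un_k$, and $\lambda(A)$ is the eigenvalue sequence of a positive matrix $A$. Logarithms are in base $2$.

\begin{definition}
A sequence $a$ is majorized by $b$, written $a\prec b$, if $|a|=|b|$ and $\sum_{j\le k}a_j\le\sum_{j\le k}b_j$ for all $k$.
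\end{definition}

Up to local isometries, a finite dimensional bipartite pure state is determined by its \emph{Schmidt sequence}, the eigenvalue sequence of either reduced state. Throughout, $x$ and $y$ are probability sequences and stand for the corresponding states.

\begin{theorem}[\cite{Ni}]
The state $x$ can be transformed exactly into $y$ by LOCC if and only if $x\prec y$.
\end{theorem}

This theorem treats communication as free, and it is natural to ask how much of it is needed.

\begin{definition}
We consider two-way protocols with finitely many rounds, finitely many outcomes and finite dimensional local ancillas. A transcript is a complete list of exchanged messages that occurs with nonzero probability. Let $\cN(x,y)$ be the least number of transcripts of a protocol that transforms $x$ exactly into $y$, and $\infty$ if there is no such protocol.

When the local operations are purified, the transcript $i$ leaves the target state tensored with a pure state $\gamma_i$ of the discarded systems. We call the protocol clean if every $\gamma_i$ is a product state, and we denote by $\cN_0(x,y)$ the minimum over clean protocols.
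\end{definition}

Thus $\log\cN(x,y)$ is the cost in bits. The question of its size goes back to Lo and Popescu (\cite{LP99}), who showed that $O(\sqrt n)$ bits suffice to prepare $n$ copies of a state from maximally entangled pairs if a small error is tolerated. Harrow and Lo (\cite{HL}) and Hayden and Winter (\cite{HW}) proved that this order is optimal, the latter by means of lower bounds in terms of R\'enyi entropies. See \cite{Ha} for the role of discarded entanglement. Daftuar and Hayden (\cite{DH}) related exact transformations with limited communication to the Schubert calculus. The connection with matrix theory comes from the following proposition, which is essentially known (\cite{Ni}, \cite{LP01}, \cite{DH}, \cite{VS}).

\begin{proposition}\label{P:link}
Let $N$ be a positive integer.
\begin{enumerate}
\item[(i)] $\cN(x,y)\le N$ if and only if there are positive matrices $B_1,\dots,B_N$ and sequences $\omega_1,\dots,\omega_N$ with $\lambda(B_i)=y\otimes\omega_i$ and $\lambda(\sum_iB_i)=x$.
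\item[(ii)] $\cN_0(x,y)\le N$ if and only if there are positive matrices $B_1,\dots,B_N$ with $\lambda(B_i)=y$ and $\lambda(\frac1N\sum_iB_i)=x$.
\item[(iii)] If $\rk x=\rk y$ or $x_1=y_1$, then $\cN(x,y)=\cN_0(x,y)$.
\end{enumerate}
\end{proposition}

For fixed $N$ and fixed size, condition (ii) is decided by Horn's inequalities. We will use only the following part of that theory.

\begin{theorem}[\cite{Kl}, see also \cite{Fu}]\label{T:cone}
As $B_1,\dots,B_N$ range over the selfadjoint $d\times d$ matrices, the tuples $(\lambda(B_1),\dots,\lambda(B_N),\lambda(\sum_iB_i))$ of nonincreasing eigenvalue lists form a convex cone.
\end{theorem}

Horn's inequalities are defined recursively and their number grows rapidly with the size. They give no formula in the two standard settings where the size is unbounded. One is the transformation of many copies, $x^n$ into $y^n$. The other is catalysis (\cite{JP}), where $x\otimes c$ is transformed into $y\otimes c$ for a suitable state $c$. In both settings the \emph{existence} of a transformation is well understood (\cite{AN}, \cite{Km}, \cite{Tu}, \cite{Je}, \cite{MPST}). It is governed by the R\'enyi entropies
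$$H_\alpha(x)=\frac1{1-\alpha}\log\sum_jx_j^\alpha,$$
extended by continuity to $0\le\alpha\le\infty$, together with their analogues of negative order. Viesti and Streltsov (\cite{VS}) have recently studied the use of a catalyst to compress the communication in an exact transformation. To our knowledge, the optimal cost has not been determined in either setting, and this is the problem we address. Set
$$g(\alpha)=H_\alpha(x)-H_\alpha(y),\qquad G=G(x,y)=\max_{0\le\alpha\le\infty}g(\alpha).$$
Let $\cN^{\cat}(x,y)$ be the minimum of $\cN(x\otimes c,y\otimes c)$ over all probability sequences $c$, and define $\cN_0^{\cat}(x,y)$ in the same way. Our main results are the next two theorems.

\begin{theorem}\label{T:cat}
Let $x\ne y$ and assume that $x\otimes c\prec y\otimes c$ for some probability sequence $c$. If $\rk x=\rk y$, then
$$\cN^{\cat}(x,y)=\lfloor 2^G\rfloor+1.$$
For arbitrary ranks, $\lceil 2^G\rceil\le\cN_0^{\cat}(x,y)\le\lfloor 2^G\rfloor+1$.
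\end{theorem}

The last two bounds coincide unless $2^G$ is an integer. For unequal ranks we do not decide that borderline case, nor do we compute the catalytic cost of protocols that are not clean. For many copies the answer is complete.

\begin{theorem}\label{T:asym}
Assume that the set $S=\{n\ge1\mid x^n\prec y^n\}$ is not empty, and let $n\to\infty$ in $S$. Then
\begin{enumerate}
\item[(i)] $\frac1n\log\cN_0(x^n,y^n)\to G$.
\item[(ii)] If $\rk x=\rk y$ or $x_1=y_1$, then $\frac1n\log\cN(x^n,y^n)\to G$.
\item[(iii)] Otherwise $\frac1n\log\cN(x^n,y^n)\to C$, where $C$ is the infimum of the numbers $R\ge0$ for which there is a convex nondecreasing function $F$ on $(0,\infty)$ with
\begin{equation}\label{e:sandwich}
g(1/s)-R\le\frac{F(s)}{s-1}\le g(1/s)\qquad\text{for all } s\ne1.
\end{equation}
\end{enumerate}
\end{theorem}

Section 2 contains the proof of Proposition \ref{P:link}, the elementary properties of averages of unitary conjugates, and the lower bounds, which are of the kind introduced in \cite{HW}. It ends with two applications of the main theorems. One of them shows that exact entanglement concentration can require a linear number of bits.

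The upper bounds are the main contribution and are proved in Section 3. We cut the graphs of $x^n$ and $y^n$ horizontally at the height of their typical entries. The upper parts are matched entry by entry, the lower parts are matched layer by layer, and Theorem \ref{T:cone} combines the two matchings at no extra cost. This gives a chain of about $nG/\log N$ steps, each using $N$ messages. A catalyst that stores all the intermediate states then performs all the steps at once.

\section{Preliminary results on averages of unitary conjugates}

\begin{proof}[Proof of Proposition \ref{P:link}]
(i) Purify a protocol, so that each node of its tree carries an unnormalized pure state. We claim that either reduced operator at a node is a sum of positive matrices, one for each leaf below the node, whose eigenvalue sequences are the Schmidt sequences at those leaves. If Alice speaks at the node, then Bob's reduced operator is the sum of his reduced operators at the children, so the claim holds for him by induction. The two reduced operators of a pure state are conjugate by a partial isometry, so it holds for Alice too. The Schmidt sequence at the leaf $i$ is $y\otimes\omega_i$, where $\omega_i$ is that of the unnormalized state $\gamma_i$. This proves necessity.

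Conversely, we may assume that $\sum_iB_i$ is Bob's reduced state. If $\xi_i$ purifies $B_i$, then $\sum_ie_i\otimes\xi_i$ purifies $\sum_iB_i$, where the orthonormal vectors $e_i$ are held by Alice. She reaches this vector by an isometry, and then measures and announces $i$. Local isometries turn $\xi_i$ into the target state tensored with a vector whose Schmidt sequence is $\omega_i$.

(ii) By the proof of (i), clean protocols correspond to decompositions with $\lambda(B_i)=p_iy$ for scalars $p_i\ge0$ with sum $1$. Average the tuple $(p_1y,\dots,p_Ny,x)$ over the cyclic permutations of its first $N$ members. By Theorem \ref{T:cone} we may then take all $p_i=1/N$.

(iii) In (i) we have $\sum_i|\omega_i|=1$, $\rk y\cdot\rk\omega_i\le\rk x$, and $x_1\le y_1\sum_i(\omega_i)_1$. Either hypothesis forces $\rk\omega_i\le1$ for all $i$.
\end{proof}

Fix an integer $N\ge2$. Write $a\to b$ if there are positive matrices $B_1,\dots,B_N$ with $\lambda(B_i)=b$ and $\lambda(\frac1N\sum_iB_i)=a$. The $B_i$ are supported on the range of their sum, so their size can be taken to be any integer $\ge\rk a$. Let $r(a,b)$ be the least number of arrows in a chain $a\to\dots\to b$. Since $a\to a$, a chain can always be lengthened.

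\begin{lemma}\label{L:basic}
Let $a,a',b,b',c$ be sequences.
\begin{enumerate}
\item[(i)] If $a\prec b$ and $\rk a\le N$, then $a\to b$.
\item[(ii)] $r(a\oplus a',b\oplus b')\le\max\{r(a,b),r(a',b')\}$ and $r(a\otimes c,b\otimes c)\le r(a,b)$.
\item[(iii)] $r(a+a',b+b')\le\max\{r(a,b),r(a',b')\}$, where nonincreasing sequences are added entrywise.
\item[(iv)] If $a\prec b$, then $r(a,b)<\infty$.
\item[(v)] $\cN_0(x,y)\le N^{r(x,y)}$.
\item[(vi)] $\bigoplus_i\lambda(B_i)\prec\lambda(\sum_iB_i)$ for all positive matrices $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Schur--Horn theorem there is a positive $N\times N$ matrix $B$ with $\lambda(B)=b$ and diagonal $a$. Let $U$ be the diagonal unitary whose entries are the $N$th roots of unity. Then $\frac1N\sum_{i=1}^NU^iBU^{-i}=\diag a$.

(ii), (iii) Lengthen the chains so that they have the same length. Then take direct sums, take tensor products, or apply Theorem \ref{T:cone}, one arrow at a time.

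(iv) The sequence $a$ is obtained from $b$ by finitely many majorizations that change only two entries (\cite{MOA}). Apply (i) and (ii).

(v) An average of $N$ unitary conjugates of an average of $K$ unitary conjugates is an average of $NK$ unitary conjugates. Apply Proposition \ref{P:link} (ii).

(vi) The block matrix $[B_i^{1/2}B_j^{1/2}]$ has diagonal blocks $B_i$ and the same nonzero eigenvalues as $\sum_iB_i$. Apply Schur's theorem.
\end{proof}

For $-\infty\le t\le0$, let $\cM_t(x)$ be the power mean of order $t$ of the nonzero entries of $x$. Thus $\cM_0$ is their geometric mean and $\cM_{-\infty}$ is the smallest of them.

\begin{lemma}\label{L:monotone}
Let $x\ne y$, and assume that $x\otimes c\prec y\otimes c$ for some probability sequence $c$ or that $x^m\prec y^m$ for some $m$. Then $g\ge0$ on $[0,\infty]$ and $g>0$ on $(0,\infty)$. If moreover $\rk x=\rk y$, then $\cM_t(x)\ge\cM_t(y)$ on $[-\infty,0]$, with strict inequality for finite $t$.
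\end{lemma}

\begin{proof}
Power sums are multiplicative and determine a sequence, so the two sides of the assumed majorization are distinct. Apply to it the strictly convex or strictly concave functions $v^\alpha$ for $\alpha\ne0,1$, $v\log v$ and $\log v$. Then use that $H_\alpha$ and $\log\cM_t$ are additive under tensor products. The endpoint inequalities follow by continuity.
\end{proof}

The next two lemmas give all the lower bounds.

\begin{lemma}\label{L:lower}
We have $\log\cN_0(x,y)\ge G$. If $R=\frac1n\log\cN(x^n,y^n)$ is finite, then \eqref{e:sandwich} holds for some convex nondecreasing $F$.
\end{lemma}

\begin{proof}
Take a decomposition $A=\sum_{i=1}^KB_i$ with $\lambda(A)=x^n$ and $\lambda(B_i)=y^n\otimes\omega_i$, and put
$$F(s)=\frac1n\log\sum_i\|\omega_i\|_{1/s}.$$
Each nonzero summand is nondecreasing in $s$, and is log-convex by H\"older's inequality. Hence $F$ is convex and nondecreasing. For $\alpha=1/s>1$, the triangle inequality for the Schatten norm, H\"older's inequality and Lemma \ref{L:basic} (vi) give
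$$\|A\|_\alpha\le\sum_i\|B_i\|_\alpha\le K^{1-s}\Big(\sum_i\|B_i\|_\alpha^\alpha\Big)^{1/\alpha}\le K^{1-s}\|A\|_\alpha.$$
For $0<\alpha<1$ all three inequalities are reversed (see \cite{BH} for the first one). Since $\log\|x\|_{1/s}=(s-1)H_{1/s}(x)$, in both cases we obtain \eqref{e:sandwich} with $R=\frac1n\log K$. For a clean protocol $F=0$, and the case $n=1$ gives $g\le\log K$.
\end{proof}

\begin{lemma}\label{L:strictlower}
If $x\ne y$ and $\rk x=\rk y$, then $\cN(x,y)>2^G$.
\end{lemma}

\begin{proof}
Let $K=\cN(x,y)=\cN_0(x,y)$ be finite, and take $B_1,\dots,B_K$ as in Proposition \ref{P:link} (ii), of size $\rk x$. Since $x\neq y$, we have $K\ge2$, so $g(0)=0<\log K$. By Lemma \ref{L:basic} (vi), $y\otimes\un_K\prec x$. These two sequences have different ranks, so $g<\log K$ on $(0,\infty)$ by Lemma \ref{L:monotone}. Finally, each $B_i$ is invertible, so $Kx_1=\|\sum_iB_i\|>\|B_1\|=y_1$. That is, $g(\infty)<\log K$.
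\end{proof}

We now illustrate the main theorems, postponing their proofs to the next section. First, no upper bound in terms of $G$ holds for a single copy without a catalyst.

\begin{example}
Let $d\ge2$ and $x=\un_d$, and let $y_1=\dots=y_{d-1}>y_d>0$. Then $\cN(x,y)=d$ and $\cN^{\cat}(x,y)=2$.
\end{example}

Indeed, the $d\times d$ matrices with eigenvalue sequence $y$ are $y_1I-(y_1-y_d)P$ with $P$ a rank one projection. Exactly $d$ such projections are needed for their sum to be a scalar. On the other hand $2^G=dy_1<d/(d-1)\le2$.

Next we compute the cost of exact dilution and of exact concentration. The first is the entanglement spread familiar from \cite{HW} and \cite{Ha}.

\begin{corollary}
\begin{enumerate}
\item[(i)] If $x=\un_k$ and $k>\rk y$, then $C=H_0(y)-H_\infty(y)$.
\item[(ii)] If $y=\un_k$ and $\log k<H_\infty(x)$, then
$$C=\sup_{1<\alpha<\infty}\Big(H_\alpha(x)-\log k-\frac{\alpha}{\alpha-1}\big(H_\infty(x)-\log k\big)\Big).$$
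This is positive if and only if $k$ exceeds the multiplicity of the largest entry of $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Any $F$ in \eqref{e:sandwich} has $F(1)=0$, so $F(s)/(s-1)$ is nondecreasing. Hence $g(\infty)-R\le g(0)$. Equality is attained by $F(s)=(s-1)g(0)$.

(ii) The function $h(s)=(s-1)g(1/s)=\log\|x\|_{1/s}-(s-1)\log k$ is convex on $[0,\infty)$. The stated supremum is $R_0=\sup_{0<s<1}\frac{h(0)-h(s)}{1-s}\ge0$. If \eqref{e:sandwich} holds, then for $s<1$ we have $h(0)\le F(0+)\le F(s)\le h(s)+(1-s)R$, so $R\ge R_0$. Conversely, $F=\max\{h,h(0)\}$ is convex and nondecreasing, agrees with $h$ on $[1,\infty)$, and satisfies \eqref{e:sandwich} with $R=R_0$. Finally, $R_0>0$ exactly when $h'(0)<0$, and $h'(0)=\log(m/k)$, where $m$ is the multiplicity of $x_1$.
\end{proof}

\section{The proofs of the main theorems}

The integer $N\ge2$ remains fixed. Our goal is the estimate $r(x^n,y^n)\le nG/\log N+o(n)$, which we prove first for the following pairs.

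\begin{definition}
The pair $(x,y)$ is strict if $g>0$ on $(0,\infty]$ and either $\rk x>\rk y$, or $\rk x=\rk y$ and $\cM_t(x)>\cM_t(y)$ for all $-\infty\le t\le0$.
\end{definition}

The argument has four steps:
\begin{itemize}
\item two ways of building short chains (Lemmas \ref{L:entries} and \ref{L:layers});
\item estimates on the entries of a tensor power (Lemmas \ref{L:quantile} and \ref{L:power});
\item the estimate for strict pairs (Lemmas \ref{L:shift} and \ref{L:strict});
\item the removal of strictness and the construction of the catalyst (Lemmas \ref{L:general} and \ref{L:catalyst}).
\end{itemize}

In the first lemma we cut a sum into consecutive blocks and pass a remainder from each block to the next. This device is used for rank one decompositions in \cite{KL} and for fusion frames in \cite{CFMWZ}. By the \emph{intervals} of a sequence $a$ we mean the consecutive open subintervals of $(0,|a|)$ of lengths $a_1,\dots,a_{\rk a}$.

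\begin{lemma}\label{L:entries}
Let $|a|=|b|$, let $I_i$ and $J_j$ be the intervals of $a$ and $b$, and let $M\ge2$ be an integer. If $2\le b_j/a_i\le M$ whenever $I_i\cap J_j\ne\emptyset$, then $r(a,b)\le\lceil\log_NM\rceil+2$.
\end{lemma}

\begin{proof}
No $I_i$ contains a whole $J_j$, so each $I_i$ meets at most two of them. If some $I_i$ meets both $J_j$ and $J_{j+1}$, put $\xi_j=a_i$ and let $t_j$ be the length of $I_i\cap J_j$. For all other $j\ge0$ put $\xi_j=t_j=0$.

We construct the chain backwards from $b$, using Lemma \ref{L:basic} (i) and (ii) at each step. First replace every $b_j$ by $\langle b_j-t_j,t_j\rangle$. Next, since
$$t_{j-1}\le\xi_{j-1}\le b_j/2\le b_j-t_j,$$
we have $\langle\xi_{j-1},b_j'\rangle\prec\langle b_j-t_j,t_{j-1}\rangle$, where $b_j'=b_j-t_j-(\xi_{j-1}-t_{j-1})$. These pairs are disjoint, so a second step produces the sequence consisting of all the $\xi_j$ and all the $b_j'$.

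Now $b_j'$ is the sum of those $a_i$ for which $I_i\subset J_j$, and there are at most $M$ of them. In one step every entry can be split into $N$ arbitrary nonnegative parts. Hence $\lceil\log_NM\rceil$ further steps produce $a$.
\end{proof}

For the second lemma, put
$$T_a(k)=\sum_j\min\{a_j,a_k\}\qquad(k\ge1).$$
This is nonincreasing in $k$, is at least $ka_k$, vanishes for $k>\rk a$, and does not decrease when entries of $a$ are increased.

\begin{lemma}\label{L:layers}
Let $|a|=|b|$ and let $M\ge2$ be an integer. If
$$T_b(k)\le T_a(2k)\quad\text{and}\quad T_a(Mk+1)\le T_b(k+1)\qquad\text{for all }k\ge1,$$
then $r(a,b)\le\lceil\log_NM\rceil+2$.
\end{lemma}

\begin{proof}
We have $a=\sum_ll(a_l-a_{l+1})\un_l$ and $\sum_{l\ge k}l(a_l-a_{l+1})=T_a(k)$. For $0<s<|a|$ let $l(s)=\max\{l\mid T_a(l)\ge s\}$ and $k(s)=\max\{k\mid T_b(k)\ge s\}$. Then
$$a=\int_0^{|a|}\un_{l(s)}\,ds,\qquad b=\int_0^{|a|}\un_{k(s)}\,ds,$$
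and the hypothesis gives $2k(s)\le l(s)\le Mk(s)$. Thus Lemma \ref{L:entries} applies to each pair $(\un_{l(s)},\un_{k(s)})$. The integrals are finite sums, so Lemma \ref{L:basic} (iii) completes the proof.
\end{proof}

To verify these hypotheses for tensor powers we use large deviations, as is done for majorization itself in \cite{AN}, \cite{Je} and \cite{MPST}.

\begin{lemma}\label{L:quantile}
Let $V$ be a real random variable with finitely many values and let $V_n$ be the sum of $n$ independent copies of it. Put $\Lambda(t)=\log\mathbb E\,2^{tV}$ and
$$q(\rho)=\inf_{t>0}\frac{\Lambda(t)+\rho}{t}\quad(\rho\ge0),\qquad Q_n(u)=\max\{v\mid\mathbb P(V_n\ge v)\ge u\}.$$
Then $q$ is uniformly continuous, $q(0)=\mathbb EV$, and
$$Q_n(u)=n\,q\big(-\tfrac1n\log u\big)+o(n)\qquad\text{uniformly for }0<u\le\tfrac78.$$
\end{lemma}

\begin{proof}
The function $q$ is concave, nondecreasing and upper semicontinuous, and $\mathbb EV=q(0)\le q\le\max V$. Hence it is uniformly continuous. The inequality $u\le2^{n\Lambda(t)-tQ_n(u)}$ gives the upper estimate, with no error term.

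For the lower estimate fix $\rho\ge0$ and $\eps>0$, and put $v=q(\rho)-\eps$. If $v<\mathbb EV$, then $\mathbb P(V_n\ge nv)\to1$. Otherwise $\rho>0$ and
$$I(v):=\sup_{t>0}\big(tv-\Lambda(t)\big)\le\sup_{t>0}\min\{\rho-t\eps,\ t(v-\mathbb EV)\}<\rho.$$
By Cram\'er's theorem (\cite{DZ}), $\mathbb P(V_n\ge nv)=2^{-nI(v)+o(n)}$. In both cases $Q_n(\min\{\frac78,2^{-n\rho}\})\ge nv$ for large $n$. The left side is nondecreasing in $\rho$. To obtain uniformity, apply this at finitely many points $0=\rho_0<\dots<\rho_p$, chosen so that $q$ varies by at most $\eps$ on each $[\rho_i,\rho_{i+1}]$ and on $[\rho_p,\infty)$.
\end{proof}

For a probability sequence $z$ of rank $d$ define, for $\rho\ge0$ and $\kappa\le\log d$,
$$q_z(\rho)=\inf_{1<\alpha<\infty}\Big(\frac{\rho}{\alpha-1}-H_\alpha(z)\Big),\qquad
\beta_z(\kappa)=\inf_{0<\alpha\le1}\frac{1-\alpha}{\alpha}\big(H_\alpha(z)-\kappa\big).$$
The function $\beta_z$ is concave and nonincreasing. Since $H_\alpha(z)$ is continuous and nonincreasing in $\alpha$, we have $\beta_z(\kappa)=0$ for $\kappa\le H_1(z)$ and $\beta_z(\kappa)<0$ for $\kappa>H_1(z)$.

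\begin{lemma}\label{L:power}
Let $Z=z^n$. For $1\le k\le d^n$ write $\kappa=\frac1n\log k$. The functions $q_z$ and $\beta_z$ are uniformly continuous, $q_z(0)=-H_1(z)$, and the following estimates hold uniformly in the stated ranges.
\begin{enumerate}
\item[(i)] Let $v_Z(u)=Z_j$, where $j$ is the least index with $Z_1+\dots+Z_j\ge u$. Then $\log v_Z(u)=nq_z(-\frac1n\log u)+o(n)$ for $0<u\le\frac78$.
\item[(ii)] For $k\le\frac78d^n$,
$$\log Z_{d^n+1-k}=n\sup_{t>0}\Big(\log\cM_{-t}(z)-\frac{\log d-\kappa}{t}\Big)+o(n).$$
\item[(iii)] $T_Z(k)\le2^{n\beta_z(\kappa)}$ for $k\le d^n$.
\item[(iv)] Fix $0<\theta\le\frac78$. If $\tilde Z$ is a sequence with $\tilde Z_j\ge Z_j/2$ for $j\le\theta d^n$, then $T_{\tilde Z}(k)\ge2^{n\beta_z(\kappa)-o(n)}$ for $k\le\theta d^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and the assertions on $q_z$, apply Lemma \ref{L:quantile} to the variable that equals $\log z_i$ with probability $z_i$. For (ii), apply it with $u=k/d^n$ to the variable that equals $-\log z_i$ with probability $1/d$. For (iii), let $0<\alpha\le1$ and combine
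$$T_Z(k)\le Z_k^{1-\alpha}\sum_jZ_j^\alpha\qquad\text{and}\qquad kZ_k^\alpha\le\sum_jZ_j^\alpha.$$

For (iv), apply Lemma \ref{L:quantile} to the variable that equals $\log z_i$ with probability $1/d$. It gives $\log(lZ_l)=n\varphi(\frac1n\log l)+o(n)$ for $l\le\frac78d^n$, where
$$\varphi(\kappa)=\kappa+q(\log d-\kappa)=\inf_{\alpha>0}\frac{1-\alpha}{\alpha}\big(H_\alpha(z)-\kappa\big).$$
If $\kappa\ge H_1(z)$, the terms with $\alpha>1$ are nonnegative, so $\varphi(\kappa)=\beta_z(\kappa)$. Hence $\beta_z(\kappa)=\varphi(\max\{\kappa,H_1(z)\})$ for all $\kappa$, and $\beta_z$ is uniformly continuous. Now take
$$l=\min\big\{\lfloor\theta d^n\rfloor,\ \max\{k,\lceil2^{nH_1(z)}\rceil\}\big\}.$$
Then $\frac1n\log l=\max\{\kappa,H_1(z)\}+o(1)$ and $T_{\tilde Z}(k)\ge T_{\tilde Z}(l)\ge lZ_l/2$.
\end{proof}

Lemmas \ref{L:entries} and \ref{L:layers} apply only when the rank is at least halved. If $\rk x=\rk y$, we arrange this by subtracting a constant.

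\begin{lemma}\label{L:shift}
Let $(x,y)$ be strict, $d=\rk x$, $X=x^n$ and $Y=y^n$. For large $n$ there are a number $\zeta\ge0$ with $d^n\zeta\to0$ and sequences $\tilde X,\tilde Y$ with $|\tilde X|=|\tilde Y|$ such that
\begin{enumerate}
\item[(i)] $r(X,Y)\le r(\tilde X,\tilde Y)+13$;
\item[(ii)] $\tilde X_j=(X_j-\zeta)_+$ for all $j$, and $\tilde X_j\ge X_j/2$ for $j\le\frac34d^n$;
\item[(iii)] $\rk\tilde Y\le\frac14d^n$, $\tilde Y_j\le Y_j$ for all $j$, and $\tilde Y_j=Y_j-\zeta\ge Y_j/2$ for $j\le\frac1{16}d^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rk y<d$, take $\zeta=0$, $\tilde X=X$ and $\tilde Y=Y$.

Let $\rk y=d$, and put $m=\lfloor d^n/16\rfloor$ and $\zeta=Y_{4m}$. The sequence $y$ is not uniform, because $H_1(y)<H_1(x)\le\log d$. By the central limit theorem, applied to $\log Y_j$ with $j$ uniformly distributed, $Y_{2m}/\zeta\to\infty$ and $\log\zeta=n\log\cM_0(y)+o(n)$. Similarly $\log X_{\lfloor3d^n/4\rfloor}=n\log\cM_0(x)+o(n)$. Since $\cM_0(y)<\cM_0(x)\le1/d$, we get $d^n\zeta\to0$ and, for large $n$,
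$$Y_{2m}\ge14\zeta,\qquad X_j\ge2\zeta\quad\text{for }j\le\tfrac34d^n.$$
By continuity, $\log\cM_t(x)-\log\cM_t(y)$ has a positive minimum on $[-\infty,0]$. Thus Lemma \ref{L:power} (ii) gives $X_j\ge Y_j$ for $4m<j\le d^n$ when $n$ is large.

For each $j$ in this range, raise $Y_j$ to $Y_j'=\min\{X_j,\zeta\}$. Take the required amount, which is at most $\zeta$, from an entry with index in $(m,2m]$. Since $d^n-4m\le13m$, we can do this in $13$ rounds, each consisting of transfers within disjoint pairs. The donating entries never fall below $\zeta$, so each transfer replaces a pair by one that it majorizes. Call the resulting list $Y'$, keeping the original indices. By Lemma \ref{L:basic} (i) and (ii), $r(Y',Y)\le13$.

Let $\tilde X=(X-\zeta)_+$, and let $\tilde Y$ be the nonincreasing rearrangement of $(Y'-\zeta)_+$. Then (ii) and (iii) hold. If $j\le d^n$ and $X_j<\zeta$, then $j>4m$ and $Y_j'=X_j$. At the remaining indices $j\le d^n$, both $X_j$ and $Y'_j$ are at least $\zeta$. Hence $X$ and $Y'$ are obtained from $\tilde X$ and $\tilde Y$ by adding the same constant sequence and then the same direct summand. So $|\tilde X|=|\tilde Y|$, and $r(X,Y')\le r(\tilde X,\tilde Y)$ by Lemma \ref{L:basic} (ii) and (iii).
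\end{proof}

\begin{lemma}\label{L:strict}
If $(x,y)$ is strict, then $r(x^n,y^n)\le nG/\log N+o(n)$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{L:shift}, and let $d'=\rk y$. Fix $\eps>0$ and put $M=\lceil2^{n(G+\eps)}\rceil$. It is enough to prove that $r(\tilde X,\tilde Y)\le\lceil\log_NM\rceil+2$ for large $n$. Below, $(z,Z)$ stands for either $(x,X)$ or $(y,Y)$. Note that $\tilde Z\le Z$ and that $\sigma:=|\tilde Z|\to1$.

\smallskip
\emph{The cut.} Put $f_Z(\tau)=\sum_j\min\{\tilde Z_j,\tau\}$. For $\mu\in[\frac14,\frac12]$ define $\tau_Z$ by $f_Z(\tau_Z)=\mu$, and let $k_Z$ be the number of entries of $\tilde Z$ that exceed $\tau_Z$. We claim that, uniformly in $\mu$,
\begin{equation}\label{e:typical}
\tau_Z=2^{-nH_1(z)+o(n)},\qquad k_Z=2^{nH_1(z)+o(n)}.
\end{equation}
By the law of large numbers, all but $o(1)$ of the sum of $Z$ is carried by entries of size $2^{-nH_1(z)+o(n)}$. Also $f_Z(\tau)=\sum_j\min\{Z_j,\tau\}+o(1)$. Hence for each $\delta>0$ we have $f_Z(2^{-n(H_1(z)+\delta)})\to0$ and $f_Z(2^{-n(H_1(z)-\delta)})\to1$, which gives the first estimate. The second follows because $k_Z\tau_Z\le\mu$, while the first $k_Z$ entries of $Z$ have sum at least $\sigma-\mu\ge\frac13$.

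Since $H_1(y)<\log d$, we have $k_Y\le d^n/16$ for large $n$. Therefore $\tilde Z_j=Z_j-\zeta$ for $j\le k_Z$. Moreover $\tau_Z\ge\mu/d^n\ge\zeta$.

We choose $\mu$ so that no entry lies just above the cut. The numbers $Z_j-\zeta$ take at most $L=(n+1)^d$ positive values. Let $\eta=1/(10L)$. For each such value $w$ we have $f_Z(w)\le(1+\eta)f_Z(w/(1+\eta))$. Hence the set of $\mu$ for which $\tau_Z<w\le(1+\eta)\tau_Z$ has measure at most $\eta$. For $X$ and $Y$ together, these sets have measure at most $\frac15$. Fix $\mu\in[\frac14,\frac12]$ outside them, and put
$$Z^+=(\tilde Z-\tau_Z)_+,\qquad Z^-=\min\{\tilde Z,\tau_Z\}.$$
These sequences are nonincreasing, $\tilde Z=Z^++Z^-$, $|Z^-|=\mu$, and $|Z^+|=\sigma-\mu\le\frac34$. For $j\le k_Z$ we have $Z_j^+>\eta\tau_Z$ and $Z_j=Z_j^++\tau_Z+\zeta$, so
\begin{equation}\label{e:compare}
Z_j^+\le Z_j\le21L\,Z_j^+.
\end{equation}
By Lemma \ref{L:basic} (iii), it remains to show that Lemma \ref{L:entries} applies to $(X^+,Y^+)$ and that Lemma \ref{L:layers} applies to $(X^-,Y^-)$.

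\smallskip
\emph{The upper parts.} Let $s$ lie in the $j$th interval of $Z^+$, and put $\rho=-\frac1n\log s$. By \eqref{e:compare},
$$Z_1+\dots+Z_j\ge s\qquad\text{and}\qquad Z_1+\dots+Z_{j-1}<22Ls.$$
If $22Ls\le\frac78$, this gives $v_Z(22Ls)\le Z_j\le v_Z(s)$. Otherwise $\rho=o(1)$ and $\tau_Z\le Z_j\le v_Z(s)$. In both cases Lemma \ref{L:power} (i), \eqref{e:typical} and \eqref{e:compare} yield
$$\log Z_j^+=nq_z(\rho)+o(n),$$
uniformly in $s$. From the definition of $q_z$,
$$0<\min_{1\le\alpha\le\infty}g(\alpha)\le q_y(\rho)-q_x(\rho)\le G.$$
So for large $n$ we have $2\le Y_j^+/X_i^+\le M$ whenever the corresponding intervals meet.

\smallskip
\emph{The lower parts.} We have $T_{Z^-}(k)=\min\{\mu,T_{\tilde Z}(k)\}$, and this equals $\mu$ for $k\le k_Z$. Let $k\ge1$ and $\kappa=\frac1n\log k$.

We first show that $T_{Y^-}(k)\le T_{X^-}(2k)$. Fix $\gamma$ with $H_1(y)<\gamma<H_1(x)$. If $\kappa\le\gamma$, then $2k\le k_X$ and the right side is $\mu$. If $k>\rk\tilde Y$, the left side is $0$. In the remaining case $\gamma<\kappa\le\log d'$ and $2k\le d^n/2$, so Lemma \ref{L:power} (iii) and (iv) give
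$$T_{\tilde Y}(k)\le2^{n\beta_y(\kappa)},\qquad T_{\tilde X}(2k)\ge2^{n\beta_x(\kappa)-o(n)}.$$
Thus we need $\beta_x-\beta_y$ to be bounded away from zero on $[\gamma,\log d']$. As $\beta_y(\gamma)<0$, we can choose $0<\alpha_1<1$ with $\frac{1-\alpha_1}{\alpha_1}\log d\le-\frac12\beta_y(\gamma)$. For $\alpha_1\le\alpha\le1$,
$$\frac{1-\alpha}{\alpha}\big(H_\alpha(x)-\kappa\big)\ge\tfrac12\beta_y(\gamma)\ge\beta_y(\kappa)-\tfrac12\beta_y(\gamma).$$
For $0<\alpha\le\alpha_1$, the left side is at least $\beta_y(\kappa)+\frac{1-\alpha}{\alpha}g(\alpha)$. The function $\frac{1-\alpha}{\alpha}g(\alpha)$ is positive and continuous on $(0,\alpha_1]$. As $\alpha\to0$, it tends to $\infty$ if $d'<d$, and to $\log(\cM_0(x)/\cM_0(y))>0$ if $d'=d$. Hence its infimum is positive, as needed.

Finally we show that $T_{X^-}(Mk+1)\le T_{Y^-}(k+1)$. If $Mk+1>d^n$, the left side is $0$. If $\kappa\le H_1(y)-\eps/2$, then $k+1\le k_Y$ and the right side is $\mu$. In the remaining case $\kappa+G+\eps\le\log d$. Since $G\ge g(0)=\log(d/d')$, we get
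$$H_1(y)+\eps/2<\kappa+\eps\le\log d'.$$
In particular $k+1\le(d')^n/16$ for large $n$. Lemma \ref{L:power} (iii) and (iv), together with $H_\alpha(x)\le H_\alpha(y)+G$, give
$$T_{\tilde X}(Mk+1)\le2^{n\beta_x(\kappa+G+\eps)}\le2^{n\beta_y(\kappa+\eps)},\qquad T_{\tilde Y}(k+1)\ge2^{n\beta_y(\kappa)-o(n)}.$$
By concavity,
$$\beta_y(\kappa)-\beta_y(\kappa+\eps)\ge\beta_y\big(H_1(y)-\tfrac\eps2\big)-\beta_y\big(H_1(y)+\tfrac\eps2\big)>0.$$
This bound does not depend on $k$, so the required inequality holds for all $k$ once $n$ is large.
\end{proof}

A convertible pair can fail to be strict because the largest or the smallest entries of $x$ and $y$ coincide. The next lemma covers these pairs as well.

\begin{lemma}\label{L:general}
If $x\otimes c\prec y\otimes c$ for a probability sequence $c$, then
$$r(x^n\otimes c,y^n\otimes c)\le nG/\log N+o(n).$$
\end{lemma}

\begin{proof}
Assume $x\ne y$. Write $x=w\oplus x'$ and $y=w\oplus y'$, where $x'$ and $y'$ have no nonzero entry in common. Fix $m$, and write $x^m=w^m\oplus a$ and $y^m=w^m\oplus b$. For two sequences with the same sum, $G$ and strictness will refer to their normalizations.

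A common direct summand can be cancelled from a majorization, as is clear from the characterization of $\prec$ by sums of convex functions. Since also $x^m\otimes c\prec y^m\otimes c$, we obtain
$$x'\otimes c\prec y'\otimes c\qquad\text{and}\qquad a\otimes c\prec b\otimes c.$$
Hence $x_1'<y_1'$, and so $a_1=x_1^{m-1}x_1'<y_1^{m-1}y_1'=b_1$. If $\rk a=\rk b$, then $\rk x=\rk y$, and in the same way
$$\cM_{-\infty}(a)=\cM_{-\infty}(x)^{m-1}\cM_{-\infty}(x')>\cM_{-\infty}(y)^{m-1}\cM_{-\infty}(y')=\cM_{-\infty}(b).$$
By Lemma \ref{L:monotone}, the pair $(a,b)$ is strict.

We claim that
\begin{equation}\label{e:gap}
G(a,b)\le mG+G',\qquad\text{where }G'=G(x',y').
\end{equation}
Fix $\alpha\in(0,\infty)\setminus\{1\}$ and let $W=\sum_jw_j^\alpha$. For $v>0$ put $p=v/(W+v)$. Since $(1-p)^m(1+mp)\le1$,
$$\frac{d\log((W+v)^m-W^m)}{d\log v}=\frac{mp}{1-(1-p)^m}\le1+mp=\frac{d\log(v(W+v)^m)}{d\log v}.$$
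Integrate over the interval with endpoints $v=\sum_j(x'_j)^\alpha$ and $v=\sum_j(y'_j)^\alpha$, and divide by $|1-\alpha|$. The entropy differences of all three pairs are nonnegative, so this gives \eqref{e:gap}.

For each $k$ we have $a^k\otimes c\prec b^k\otimes c$. By Lemma \ref{L:strict}, Lemma \ref{L:basic} (ii) and (iv), and \eqref{e:gap}, there is a constant $K$ such that
$$r(a^k\otimes c,b^k\otimes c)\le k\,\frac{mG+G'+1}{\log N}+K\qquad\text{for all }k\ge0.$$
Now $x^{ml}\otimes c$ is the direct sum, over $0\le k\le l$, of $\binom lk$ copies of $w^{m(l-k)}\otimes a^k\otimes c$. The same holds for $y^{ml}\otimes c$ with $b$ in place of $a$. By Lemma \ref{L:basic} (ii), $r(x^{ml}\otimes c,y^{ml}\otimes c)$ satisfies the last bound with $k=l$. Fewer than $m$ additional copies cost a bounded number of steps. Hence
$$\limsup_n\frac1n\,r(x^n\otimes c,y^n\otimes c)\le\frac{G+(G'+1)/m}{\log N},$$
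and $m$ is arbitrary.
\end{proof}

The last lemma adapts the catalyst that Duan, Feng, Li and Ying (\cite{DFLY}) built from a many-copy transformation. In their construction the whole transformation takes place in a single direct summand, which gives no saving in communication. We distribute its steps over all the summands.

\begin{lemma}\label{L:catalyst}
If $r(x^n\otimes c,y^n\otimes c)\le n$ for some $n\ge1$ and some probability sequence $c$, then $\cN_0^{\cat}(x,y)\le N$.
\end{lemma}

\begin{proof}
Take a chain $x^n\otimes c=z^{(0)}\to z^{(1)}\to\dots\to z^{(n)}=y^n\otimes c$, and put $c^{(i)}=x^i\otimes y^{n-i}\otimes z^{(i)}$. Then $c^{(n)}=c^{(0)}$, and for $0\le i<n$,
$$x\otimes c^{(i)}=x^{i+1}\otimes y^{n-i}\otimes z^{(i)}\ \to\ x^{i+1}\otimes y^{n-i}\otimes z^{(i+1)}=y\otimes c^{(i+1)}.$$
Let $\hat c=\frac1n\bigoplus_{i=0}^{n-1}c^{(i)}$. By Lemma \ref{L:basic} (ii), $x\otimes\hat c\to y\otimes\hat c$.
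\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cat}]
A catalyst does not change $G$, so the lower bounds follow from Lemmas \ref{L:lower} and \ref{L:strictlower}. By Lemma \ref{L:monotone}, $G>0$. Let $N=\lfloor2^G\rfloor+1$, so that $N\ge2$ and $G/\log N<1$. By Lemma \ref{L:general}, $r(x^n\otimes c,y^n\otimes c)\le n$ for large $n$. Lemma \ref{L:catalyst} then gives $\cN^{\cat}(x,y)\le\cN_0^{\cat}(x,y)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:asym}]
The lower bounds in (i) and (iii) are contained in Lemma \ref{L:lower}, and (ii) follows from (i) and Proposition \ref{P:link} (iii).

It is enough to prove each upper bound along the multiples of one integer $m$. Indeed, every $n\in S$ can be written as $ml+n'$, where $n'$ is the least element of $S$ congruent to $n$ modulo $m$, and the last $n'$ copies cost a bounded number of bits.

For (i), choose $m\in S$. Apply Lemma \ref{L:general} to $(x^m,y^m)$ with $c=\langle1\rangle$, and then apply Lemma \ref{L:basic} (v).

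For (iii), Lemma \ref{L:monotone} and the hypothesis show that $g_0:=\min_{[0,\infty]}g>0$. Let $R$ and $F$ satisfy \eqref{e:sandwich}, so that $F(1)=0$, and let $\eps>0$. We construct the state that will be discarded. Choose points $0<s_1<\dots<s_p$, all different from $1$, that divide $[0,\infty]$ into closed intervals on each of which $g(1/s)$ varies by at most $\eps$. Put also $s_0=1$. For $0\le j\le p$ let $\ell_j(s)=k_js-v_j$ be a supporting line of $F$ at $s_j$. Then $k_j\ge0$, because $F$ is nondecreasing. Letting $s\to\infty$ and $s\to0$ in $\ell_j\le F$ and using \eqref{e:sandwich}, we find
$$k_j\le g(0),\qquad v_j\ge g(\infty)-R.$$

Let $\omega$ be the normalization of the sequence that has $\lceil2^{mk_j}\rceil$ entries equal to $2^{-mv_j}$ for each $j$. The normalizing factor is $2^{o(m)}$, since $\max_j\ell_j(1)=0$. Therefore, as $m\to\infty$,
$$\frac{H_{1/s_i}(\omega)}m\to\frac{\max_j\ell_j(s_i)}{s_i-1}=\frac{F(s_i)}{s_i-1}\qquad(1\le i\le p),$$
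while $H_0(\omega)/m\to\max_jk_j$ and $H_\infty(\omega)/m\to\min_jv_j$. As $H_\alpha(\omega)$ is nonincreasing in $\alpha$, for large $m$ we get
$$g(\alpha)-R-2\eps\le\frac{H_\alpha(\omega)}m\le g(\alpha)+2\eps\qquad\text{for all }0\le\alpha\le\infty.$$

Put $m'=\lceil(1+3\eps/g_0)m\rceil$. The entropy differences of the pair $(x^{m'},y^{m'}\otimes\omega)$ satisfy
$$m\eps\le m'g(\alpha)-H_\alpha(\omega)\le m(R+2\eps)+(m'-m)G.$$
In particular this pair is strict. Transform $x^{m'l}$ into $y^{m'l}\otimes\omega^l$ by Lemma \ref{L:strict} and Lemma \ref{L:basic} (v), and then discard $\omega^l$. We conclude that
$$\limsup_{n\in S}\frac1n\log\cN(x^n,y^n)\le R+2\eps+\Big(\frac{3\eps}{g_0}+\frac1m\Big)G.$$
Let $m\to\infty$, then $\eps\to0$, and take the infimum over $R$.
\end{proof}

\end{document}
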